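# Martingale solutions of the stochastic compressible Navier–Stokes equations in a single limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Breit–Hofmanová existence theorem for the three-dimensional isentropic Navier–Stokes system with multiplicative noise, for every $\gamma>3/2$. The usual four approximation layers are replaced by one, in which only the inertial terms and the noise are smoothed. Strong compactness of the density is obtained as an a priori estimate, so one application of the classical Skorokhod theorem finishes the proof. We also show that one moment bound in the original statement needs a condition on the total mass, and we identify the optimal condition.

## 1. Introduction

### 1.1 The theorem

Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ and $Q=(0,T)\times\mathbb T^3$. We write $\|\cdot\|_s$ for the norm of $L^s(\mathbb T^3)$, $\langle f,g\rangle=\int f\cdot g\,dx$ and $\bar f=\int f\,dx$. Consider
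$$
d\rho+\operatorname{div}(\rho u)\,dt=0,\qquad
d(\rho u)+[\operatorname{div}(\rho u\otimes u)-Lu+\nabla p(\rho)]\,dt=G(\rho,\rho u)\,dW. \tag{1}
$$
Here $p(\rho)=a\rho^\gamma$ and $L=\nu\Delta+(\lambda+\nu)\nabla\operatorname{div}$, with $a,\nu>0$ and $\lambda+\frac23\nu\ge0$.

The cylindrical Wiener process $W=(\beta_j)_{j\ge1}$ is a sequence of independent Brownian motions, and $G\,dW=\sum_j g_j\,d\beta_j$. The functions $g_j(x,\rho,q)\in\mathbb R^3$ are $C^1$, and $G=(g_j)$ satisfies, in the $\ell^2$ norm,
$$
|G|^2\le C(\rho^2+\rho^{\gamma+1}+|q|^2),\qquad |\nabla_{\rho,q}G|^2\le C(1+\rho^{\gamma-1}). \tag{2}
$$

Throughout, $\gamma>3/2$. Put
$$
\mu=\lambda+2\nu>0,\qquad \alpha=\frac{2\gamma}{\gamma+1}>\frac65,\qquad r=\frac{2\gamma}{\gamma-1}\in(2,6),
$$
so that $\alpha$ and $r$ are conjugate exponents. The energy and the dissipation are
$$
E(\rho,q)=\int\Big(\frac{|q|^2}{2\rho}+\frac{p(\rho)}{\gamma-1}\Big)dx,\qquad D(u)=\nu\|\nabla u\|_2^2+(\lambda+\nu)\|\operatorname{div}u\|_2^2 .
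$$
At $\rho=0$, the quotient $|q|^2/\rho$ is $0$ if $q=0$ and $+\infty$ otherwise. By Hölder's inequality and (2),
$$
\|\rho\|_\gamma+\|p(\rho)\|_1+\|q\|_\alpha+\|G(\rho,q)\|_{L^1(\mathbb T^3;\ell^2)}\le C(1+E(\rho,q)). \tag{3}
$$
Since $L^1\subset H^{-2}$, Minkowski's inequality shows that the last norm dominates the Hilbert–Schmidt norm $(\sum_j\|g_j\|_{H^{-2}}^2)^{1/2}$.

**Theorem 1.** *Let $\Lambda$ be the law of a random variable $(\rho_0,q_0)\in L^\gamma\times L^\alpha$. Assume that almost surely $\rho_0\ge0$, $\bar\rho_0\le M$ for a constant $M$, and $q_0=0$ on $\{\rho_0=0\}$. Assume that $E_0=E(\rho_0,q_0)$ has moments of all orders.*

*Then there are a stochastic basis with a complete right-continuous filtration, a cylindrical Wiener process $W$ on it, and predictable processes $\rho\ge0$, $q$, $u$ with values in $L^\gamma$, $L^\alpha$, $H^1$, with the following properties.*

**(i)** *Almost surely, $\rho$ and $q$ are weakly continuous in time, $u\in L^2(0,T;H^1)$, and $q=\rho u$ a.e. in $Q$. The law of $(\rho(0),q(0))$ is $\Lambda$.*

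**(ii)** *For every $n\ge1$,*
$$
\mathbb E\Big[\sup_{t\le T}E(\rho,q)+\int_0^TD(u)\,dt\Big]^n\le C_n\,\mathbb E(1+E_0)^n .
$$

**(iii)** *$G(\rho,q)$ is predictable and square integrable as a Hilbert–Schmidt operator into $H^{-2}$. For all smooth $\psi,\varphi$ and all $t$, almost surely,*
$$
\big[\langle\rho,\psi\rangle\big]_0^t=\int_0^t\langle\rho u,\nabla\psi\rangle ,
$$
$$
\big[\langle q,\varphi\rangle\big]_0^t=\int_0^t\Big(\langle\rho u\otimes u,\nabla\varphi\rangle+\langle u,L\varphi\rangle+\langle p(\rho),\operatorname{div}\varphi\rangle\Big)+\int_0^t\langle G(\rho,q),\varphi\rangle\,dW .
$$

**(iv)** *Let $B\in C^1(\mathbb R)$ be constant for large arguments. For all smooth $\psi$ and all $t$, almost surely,*
$$
\big[\langle B(\rho),\psi\rangle\big]_0^t=\int_0^t\Big(\langle B(\rho)u,\nabla\psi\rangle+\langle(B(\rho)-\rho B'(\rho))\operatorname{div}u,\psi\rangle\Big).
$$

**(v)** *Let $m=\int\rho(0)\,dx$. Then $u=0$ on $\{m=0\}$, and $m\int_0^T\|u\|_{H^1}^2dt$ has moments of all orders. Consequently $\int_0^T\|u\|_{H^1}^2dt$ has moments of all orders whenever $m^{-1}\mathbf 1_{\{m>0\}}$ does.*

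This is the main theorem of Breit and Hofmanová [4], with the same hypotheses and one necessary correction. Item (d) of their definition of solution asks for all moments of $\int_0^T\|u\|_{H^1}^2$, but their theorem imposes no lower bound on the mass. In that generality the clause is false for the spatial mean of $u$. Section 5 shows that the condition in (v) is the weakest condition on the law of $m$ under which the clause holds. Every other requirement of their definition follows from (i)–(iv) and (3), with no additional hypothesis.

### 1.2 Previous proofs

The deterministic theory is due to Lions [15] for $\gamma\ge9/5$, and to Feireisl [10] and Feireisl, Novotný and Petzeltová [11] for $\gamma>3/2$.

The proof in [4] follows [11]. It has four layers: a cut-off, a Galerkin projection, artificial viscosity and artificial pressure. It applies the Jakubowski–Skorokhod theorem three times and the effective viscous flux argument twice. It ends with Feireisl's oscillation estimate, for which it refers to [11].

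Smith's independent proof on bounded domains [18] and the proof in the monograph [3] also have four layers. This is still the scheme in use: the 2026 paper [19] builds on it. Both [3] and [19] assume a deterministic lower bound on the mass.

Bresch and Jabin [5] introduced quantitative compactness estimates for the density in the deterministic problem. Chaudhuri, Mucha and Zatorska [6] turned these into a construction, which has five parameters and requires $\gamma\ge9/5$. The recent deterministic preprints [14, 16] lower the exponent to $\gamma>4/3$ and $\gamma>9/8$, respectively, and retain the artificial pressure.

### 1.3 What is new

The proof rests on two ingredients that I have not found in the literature.

1. **A one-parameter approximation (Section 2).** The inertial terms and the noise are smoothed by a Fejér mean. The continuity equation, the pressure and the viscous term are unchanged. The resulting system is a finite-dimensional stochastic differential equation coupled to one transport equation.

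2. **An a priori compactness estimate for all $\gamma>3/2$ (Section 3).** We compare the entropy of the truncated density with the entropy of its heat regularization. The monotone pressure absorbs the truncation error, and the transport error is small at a scale found by pigeonholing.

As a result there is only one limit, and the density converges strongly before any nonlinear term has to be identified. The proof needs no artificial viscosity or pressure, Young measures, oscillation defect measure, DiPerna–Lions lemma or div–curl lemma. It needs no non-metrizable path space, and no Itô formula for weak solutions. It does use periodicity, which is the setting of [4].

Several ideas are borrowed.

- Testing with $\nabla\Delta^{-1}b(\rho)$, the resulting commutator, and the use of $\rho\log\rho$ are due to Lions [15].
- Truncating the density and exploiting the superlinear growth of $p$ is due to Feireisl [10].
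- Slaving high modes to low modes is the idea of nonlinear Galerkin methods for incompressible flow [12, 17].
- The gain from logarithmically many scales is in the spirit of [2, 5].
- The remainder $Z$ in Section 3 is the commutator of Constantin, E and Titi [7].

### 1.4 Standard tools

We use basic functional analysis and Sobolev embeddings, the finite-dimensional Itô formula, the Burkholder–Davis–Gundy (BDG) inequality, Kolmogorov's continuity criterion, and the following three facts. The operator $\Delta^{-1}$ is taken to annihilate constants.

**(T1)** The operator $\nabla^2\Delta^{-1}$ is bounded on $L^s$ for $1<s<\infty$. For $0<\varepsilon\le\frac12$,
$$
\|\nabla^2\Delta^{-1}f\|_\infty\le C\big(\varepsilon\|\nabla f\|_\infty+|\log\varepsilon|\,\|f\|_\infty\big).
$$
Indeed, up to a Dirac mass and a bounded function, the kernel is homogeneous of degree $-3$ with zero spherical means. Split it at radius $\varepsilon$, as in [1].

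**(T2)** Consider a finite-dimensional Itô equation whose coefficients at time $t$ are bounded, progressively measurable, and uniformly Lipschitz in the supremum norm of the path on $[0,t]$. It has a unique continuous adapted solution, and uniqueness also holds up to stopping times. This is Itô's Picard iteration.

**(T3)** Let $Y_N$ be a tight sequence of random variables on $\Omega$ with values in a Polish space. Along a subsequence there are a probability space $\tilde\Omega$ and measure-preserving maps $\phi_N:\tilde\Omega\to\Omega$ such that $Y_N\circ\phi_N$ converges almost surely. This is the Prokhorov–Skorokhod theorem; for this form see [20, Theorem 1.10.4 and Addendum 1.10.5].

## 2. The approximation

Fix a stochastic basis carrying $W$ and an $\mathcal F_0$-measurable pair $(\rho_0,q_0)$ with law $\Lambda$.

For $N\ge1$, let $\Pi$ be the Fourier projection onto the frequencies $\xi\in\mathbb Z^3$ with $\max_i|\xi_i|<N$. Let $X$ be the finite-dimensional space of real vector fields in its range. Let $J=J_N$ be the Fejér operator, with symbol
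$$
\prod_{i=1}^3(1-|\xi_i|/N)_+ .
$$
It is convolution with an even probability density. It satisfies $J=J\Pi$ and is invertible on $X$. As $N\to\infty$, it converges strongly to the identity on $C(\mathbb T^3)$ and on $L^s$ for $s<\infty$.

With the convention $\operatorname{div}(q\otimes v)_i=\sum_j\partial_j(q_iv_j)$, the approximate system is
$$
\partial_t\rho+\operatorname{div}(\rho v)=0, \tag{4}
$$
$$
d(Jq)+[J\operatorname{div}(q\otimes v)-Lv+\nabla p(\rho)]\,dt=JG(\rho,q)\,dW,\qquad q=\rho w,\quad w=Jv, \tag{5}
$$
$$
\rho(0)=J\rho_0+1/N,\qquad \Pi q(0)=Jq_0. \tag{6}
$$

We write $p$ for $p(\rho)$. The high-frequency part of (5) is $(I-\Pi)(Lv-\nabla p)=0$. Since $L\nabla=\mu\nabla\Delta$, we solve it by setting, for $w\in X$,
$$
v=J^{-1}w+\mu^{-1}\nabla\Delta^{-1}(I-\Pi)p(\rho). \tag{7}
$$
Then $Jv=w$ and $Lv-\nabla p=LJ^{-1}w-\nabla\Pi p\in X$. The *effective viscous flux*
$$
F:=p-\mu\operatorname{div}v=\Pi p-\mu\operatorname{div}J^{-1}w
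$$
is a trigonometric polynomial.

Along the flow of $v$, equation (4) reads $\mu\frac{d}{dt}\log\rho=F-p$. Since $p\ge0$, this bounds $\rho$ from above. That bounds $p$, which in turn bounds $\rho$ from below. Hence, for positive Lipschitz solutions and $t\le T$,
$$
\sup_{[0,t]}\|\log\rho\|_\infty\ \text{ is bounded in terms of }\ \|\log\rho(0)\|_\infty\ \text{ and }\ \int_0^t\|F\|_\infty . \tag{8}
$$

### 2.1 The density as a function of $w$

**Lemma 2.** *Fix $N$ and $R$. Let $\rho(0)>0$ be smooth with $\|\log\rho(0)\|_{W^{1,\infty}}\le R$, and let $w\in C([0,T];X)$ with $\sup_t\|w\|_2\le R$. Then (4), (7) has a unique positive Lipschitz solution $\rho$ on $\overline Q$, and*
$$
\|\log\rho(t)\|_{W^{1,\infty}}+\|v(t)\|_{W^{1,\infty}}\le C_{N,R}.
$$
*The solutions for two such sets of data satisfy*
$$
\|(\rho-\rho')(t)\|_2+\|(v-v')(t)\|_{H^1}\le C_{N,R}\Big(\|(\rho-\rho')(0)\|_2+\sup_{[0,t]}\|w-w'\|_2\Big).
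$$

*Proof.* In this proof constants depend on $N$ and $R$.

*Reduction to a bounded nonlinearity.* Any solution on a subinterval $[0,t]$ satisfies
$$
\frac{d}{dt}\int\frac{p}{\gamma-1}=-\langle p,\operatorname{div}v\rangle=-\langle p,\operatorname{div}J^{-1}w\rangle-\mu^{-1}\|(I-\Pi)p\|_2^2\le C\int p. \tag{9}
$$
So $\|p\|_1\le C$, and hence $\|F\|_\infty\le C$. By (8), $\sigma=\log\rho$ satisfies $|\sigma|\le C_0$.

In terms of $\sigma$, equation (4) is
$$
\partial_t\sigma+v\cdot\nabla\sigma=-\operatorname{div}v,
$$
where $v$ is given by (7) with $p=f(\sigma)=ae^{\gamma\sigma}$. Replace $f$ by a function in $C_c^\infty(\mathbb R)$ that agrees with it on $[-C_0-1,C_0+1]$. By continuity, a solution of the modified problem never leaves $[-C_0,C_0]$. The two problems are therefore equivalent. For the modified map $v=v[\sigma,w]$,
$$
\|v[\sigma,w]-v[\sigma',w']\|_{H^1}\le C(\|\sigma-\sigma'\|_2+\|w-w'\|_2). \tag{10}
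$$

*Iteration.* Let $\sigma_0(t)=\log\rho(0)$ and $v_n=v[\sigma_n,w]$. Solve
$$
\partial_t\sigma_{n+1}+v_n\cdot\nabla\sigma_{n+1}=-\operatorname{div}v_n,\qquad\sigma_{n+1}(0)=\log\rho(0)
$$
by characteristics. All iterates are smooth in $x$. Put $y_n(t)=e+\|\nabla\sigma_n(t)\|_\infty$. By (7), and by (T1) with $\varepsilon=1/y_n$,
$$
\|v_n\|_\infty+\|\operatorname{div}v_n\|_\infty\le C,\qquad\|\nabla\operatorname{div}v_n\|_\infty\le Cy_n,\qquad\|\nabla v_n\|_\infty\le C\log y_n .
$$
Differentiating the equation in $x$ gives
$$
y_{n+1}(t)\le e+R+C\int_0^t(y_{n+1}\log y_n+y_n).
$$
The solution of $Y'=C(Y\log Y+Y)$, $Y(0)=e+R$, is finite for all times. By induction and Gronwall's lemma, $y_n\le Y$ for all $n$. Thus the $\sigma_n$ are uniformly Lipschitz on $\overline Q$.

*Convergence.* Suppose that $\sigma$ and $\sigma'$ solve the linear transport equation with velocities $v$ and $v'$. Then
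$$
(\partial_t+v\cdot\nabla)(\sigma-\sigma')=-(v-v')\cdot\nabla\sigma'-\operatorname{div}(v-v').
$$
If $\operatorname{div}v$ and $\nabla\sigma'$ are bounded, it follows that
$$
\frac d{dt}\|\sigma-\sigma'\|_2^2\le C\|\sigma-\sigma'\|_2^2+C\|v-v'\|_{H^1}^2. \tag{11}
$$
By (10) and (11), $\|(\sigma_{n+1}-\sigma_n)(t)\|_2^2\le C(Ct)^n/n!$. So $\sigma_n$ converges in $C([0,T];L^2)$ to a Lipschitz solution with the stated bounds. The same two inequalities give uniqueness and the stability estimate. ∎

### 2.2 Existence and the energy estimate

From now on, constants $C$ do not depend on $N$.

**Proposition 3.** *For each $N$, system (4)–(7) has an adapted solution on $[0,T]$. Almost surely, $\rho$ is positive and Lipschitz on $\overline Q$, and $w\in C([0,T];X)$. The mass $m_N=\int\rho\,dx=\bar\rho_0+1/N$ is constant in time. The variable*
$$
\mathcal E_N=1+\sup_{t\le T}E(\rho,q)+\int_0^TD(v)
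$$
*satisfies*
$$
\mathbb E\,\mathcal E_N^n\le C_n\mathbb E(1+E_0)^n\quad(n\ge1),\qquad\quad m_N\int_0^T\|v\|_{H^1}^2\le C\mathcal E_N^2. \tag{12}
$$

*Proof.* Define $\mathcal M_\rho:X\to X$ by $\mathcal M_\rho\varphi=\Pi(\rho\varphi)$. This operator is symmetric and bounded below by $\min\rho$. If $\varphi=\mathcal M_\rho^{-1}\Pi g$, then $\int\rho|\varphi|^2=\langle\varphi,g\rangle$. So Cauchy–Schwarz gives
$$
\int\rho\,|\mathcal M_\rho^{-1}\Pi g|^2\le\int\frac{|g|^2}{\rho}. \tag{13}
$$

*Local solution.* The norm $\|\log\rho(0)\|_{W^{1,\infty}}$ is bounded by a constant depending only on $N$ and $M$. Lemma 2 therefore defines $\rho(t)$ and $v(t)$ as continuous functions of $\rho(0)$ and $w|_{[0,t]}$. Consider the equation in $X$
$$
dw=\mathcal M_\rho^{-1}\Big\{\big[J^{-1}(Lv-\nabla p)-\Pi(\rho\,v\cdot\nabla w)\big]dt+\Pi G(\rho,\rho w)\,dW\Big\},\qquad w(0)=\mathcal M_{\rho(0)}^{-1}Jq_0. \tag{14}
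$$
By Lemma 2 and (2), its coefficients are bounded and Lipschitz on paths with $\sup\|w\|_2\le R$. Compose them with the radial projection of $w$ onto that ball and apply (T2). For large $R$ this gives consistent solutions of (14) up to the times
$$
\zeta_R=\inf\{t:\|w(t)\|_2\ge R\}\wedge T .
$$
By (4), $d\,\Pi(\rho w)=\mathcal M_\rho\,dw-\Pi(w\operatorname{div}(\rho v))\,dt$. Inserting (14) and applying $J$ gives (5).

*Energy.* Apply Itô's formula to $\frac12\int\rho|w|^2=\frac12\langle\mathcal M_\rho w,w\rangle$. The term $\frac12\int\partial_t\rho\,|w|^2=\langle\rho\,v\cdot\nabla w,w\rangle$ cancels the convective term. Since $J^{-1}w=\Pi v$ and $Lv-\nabla p\in X$,
$$
\langle w,J^{-1}(Lv-\nabla p)\rangle=\langle v,Lv-\nabla p\rangle=-D(v)+\langle p,\operatorname{div}v\rangle .
$$
Adding the first equality in (9), we obtain for $E=E(\rho,q)$
$$
dE+D(v)\,dt=\frac12\sum_j\int\rho\,|\mathcal M_\rho^{-1}\Pi g_j|^2\,dx\,dt+\langle G,w\rangle\,dW .
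$$
By (13) and (2), the sum is at most $\int|G|^2/\rho\le C(1+E)$. By Cauchy–Schwarz,
$$
|\langle G,w\rangle|^2\le 2E\int|G|^2/\rho\le C(1+E)^2 .
$$
At time zero, (13) and the pointwise inequality $|Jq_0|^2\le J\rho_0\cdot J(|q_0|^2/\rho_0)$ give $E(0)\le C(1+E_0)$.

Let $\mathcal E(t)$ be defined like $\mathcal E_N$, but on $[0,t\wedge\zeta_R]$. It has finite moments by Lemma 2. The BDG and Young inequalities give, for $n\ge1$,
$$
\begin{aligned}
\mathbb E\,\mathcal E(t)^n&\le C\,\mathbb E(1+E_0)^n+C\,\mathbb E\Big(\mathcal E(t)\int_0^t\mathcal E\Big)^{n/2}\\
&\le C\,\mathbb E(1+E_0)^n+\tfrac12\mathbb E\,\mathcal E(t)^n+C\int_0^t\mathbb E\,\mathcal E^n .
\end{aligned}
$$
Gronwall's lemma yields the first bound in (12) on $[0,\zeta_R]$, uniformly in $R$ and $N$.

*No explosion.* By monotone convergence, the energy and the integrated dissipation on $[0,\zeta_R]$ are almost surely bounded uniformly in $R$. Since $F=\Pi F$,
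$$
\|F\|_\infty\le C_N\|F\|_1\le C_N(\|p\|_1+\|\nabla v\|_2).
$$
So (8) bounds $\rho$ from below uniformly in $R$. Hence $\|w\|_2^2\le2E/\min\rho$ is bounded uniformly in $R$, and almost surely $\zeta_R=T$ for large $R$.

*Mean velocity.* Since $\bar v=\bar w$,
$$
m_N|\bar v|^2\le2\int\rho|w|^2+2\|\rho\|_{3/2}\|w-\bar w\|_6^2\le C\mathcal E_N(1+\|\nabla v\|_2^2).
$$
With Poincaré's inequality, this proves the second bound in (12). ∎

## 3. A priori compactness of the density

Let $S_\tau=e^{\tau\Delta}$. Thus $S_\tau f=\int_{\mathbb R^3}\Gamma_\tau(y)f(\cdot-y)\,dy$, where $\Gamma_\tau$ is the Gaussian heat kernel. Set $S_\infty f=\bar f$. For $s\ge1$,
$$
\int\Gamma_\tau(y)\,\|f(\cdot-y)-f\|_s\,dy\le C\sqrt\tau\,\|\nabla f\|_s. \tag{15}
$$

**Proposition 4.** *The densities $\rho_N$ of Proposition 3 satisfy*
$$
\lim_{k\to\infty}\ \sup_N\ \mathbb E\int_Q p(\rho_N)\mathbf 1_{\{\rho_N\ge k\}}=0, \tag{16}
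$$
$$
\lim_{\tau\to0}\ \sup_N\ \sup_{t\le T}\ \mathbb E\|\rho_N(t)-S_\tau\rho_N(t)\|_1=0. \tag{17}
$$

The rest of this section proves the proposition. We drop the index $N$. For $k\ge2$ let
$$
b=\max\{1/k,\min\{\rho,k\}\},\qquad\text{so that }\ \|b\|_1\le M+2 .
$$
By the chain rule for Lipschitz functions, almost everywhere
$$
\partial_tb+\operatorname{div}(bv)=h,\qquad h:=b\,\mathbf 1_{\{\rho\le1/k\}\cup\{\rho\ge k\}}\operatorname{div}v. \tag{18}
$$
Constants below are independent of $N$, $k$, $\tau$ and $t$.

### 3.1 The effective viscous flux

Both (16) and (17) come from one estimate.

**Lemma 5.** *There are $\eta,\theta>0$, depending only on $\gamma$, such that for $0<\tau\le\infty$ and $t\le T$,*
$$
\Big|\mathbb E\int_0^t\langle F,b-S_\tau b\rangle\Big|\le Ck^{1-\eta}\min(\tau,1)^\theta .
$$

*Proof.* *An identity.* Put
$$
\varphi=(I-S_\tau)\nabla\Delta^{-1}b,\qquad P=J(I-S_\tau)\nabla\Delta^{-1},\qquad K_{ij}=\partial_jP_i .
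$$
Equation (5) is an equation in $X$, and $\Pi\varphi$ is adapted with Lipschitz paths. So the finite-dimensional product rule applies to $\langle Jq,\varphi\rangle=\langle q,Pb\rangle$.

Since $\operatorname{div}(Lv-\nabla p)=-\Delta F$, we have $\langle Lv-\nabla p,\varphi\rangle=\langle F,b-S_\tau b\rangle$. By (18), $\partial_tP_ib=P_ih-\sum_jK_{ij}(v_jb)$. Writing $[f,K]b=fKb-K(fb)$, we obtain
$$
\int_0^t\langle F,b-S_\tau b\rangle=\big[\langle q,Pb\rangle\big]_0^t-\int_0^t\Big(\langle q,Ph\rangle+\sum_{i,j}\langle q_i,[v_j,K_{ij}]b\rangle\Big)-\int_0^t\langle G,Pb\rangle\,dW. \tag{19}
$$
The stochastic integral has mean zero, by (3), (12) and $\|Pb\|_\infty\le Ck$. Since $\|q\|_\alpha\le C\mathcal E_N$, it remains to estimate $Pb$, $Ph$ and the commutator in $L^r$.

*Bounds in a space above $L^r$.* Because $r<6$, we can fix $\kappa\in[6,\infty)$ with
$$
\frac1{r_1}:=\frac16+\frac1\kappa<\frac1r .
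$$
Put $1/r_2=1/2+1/\kappa$, so that $r_2\ge3/2$. Let $K$ be any of the $K_{ij}$. The commutator $[f,K]$ is unchanged when a constant is added to $f$. So (T1) and Sobolev's inequality give
$$
\|Pf\|_{r_1}\le C\|f\|_{r_2},\qquad\|[f,K]b\|_{r_1}\le C\|f-\bar f\|_6\|b\|_\kappa\le C\|\nabla f\|_2\|b\|_\kappa. \tag{20}
$$

*Smallness in $L^{3/2}$.* We claim that for $\tau\le1$,
$$
\|Pf\|_{3/2}\le C\tau^{1/2}\|f\|_{r_2},\qquad\|[f,K]b\|_{3/2}\le C\tau^{1/5}\|\nabla f\|_2\|b\|_\kappa. \tag{21}
$$
The first bound follows from (15) and (T1).

For the second, view the symbol of $K$ as a function on $\mathbb R^3$. It is the product of the Fejér symbol, $\xi_i\xi_j/|\xi|^2$, and $1-e^{-4\pi^2\tau|\xi|^2}$. The first two factors are bounded by $1$ and have gradients at most $C/|\xi|$. The third is at most $C\sqrt\tau|\xi|$ and has gradient at most $C\sqrt\tau$. So the symbol has Lipschitz constant at most $C\sqrt\tau$. By Plancherel's theorem,
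$$
\|[e^{2\pi\mathrm i\xi\cdot x},K]\|_{L^2\to L^2}\le C\sqrt\tau\,|\xi| .
$$
Split $f=f'+f''$, where $f'$ contains the frequencies $|\xi|\le R$ and $R\ge1$. Then
$$
\|[f',K]b\|_2\le C\sqrt\tau\sum_{|\xi|\le R}|\xi||\hat f(\xi)|\,\|b\|_2\le C\sqrt\tau R^{3/2}\|\nabla f\|_2\|b\|_2,
$$
$$
\|[f'',K]b\|_{3/2}\le C\|f''\|_2\|b\|_6\le CR^{-1}\|\nabla f\|_2\|b\|_6 .
$$
The choice $R=\tau^{-1/5}$ proves (21).

*Conclusion.* Since $3/2<r<r_1$, we can interpolate between (20) and (21). Also $\|h\|_{r_2}\le\|b\|_\kappa\|\operatorname{div}v\|_2$. So for some $\theta>0$,
$$
\|Pb\|_r+\|Ph\|_r+\|[v_j,K_{ij}]b\|_r\le C\min(\tau,1)^\theta\,\|b\|_\kappa\,(1+\|\nabla v\|_2).
$$
Finally, $\|b\|_\kappa\le k^{1-1/\kappa}\|b\|_1^{1/\kappa}$. Now (19) and (12) give the lemma with $\eta=1/\kappa\le1/6$. ∎

### 3.2 Proof of (16)

Since $p=F+\mu\operatorname{div}v$,
$$
\langle p,b\rangle=\langle F,b-\bar b\rangle+\mu\langle\operatorname{div}v,b\rangle+\bar p\,\bar b .
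$$
Use Lemma 5 with $\tau=\infty$, the bound $\|b\|_2\le Ck^{1/2}$, and (12). They give
$$
k\,\mathbb E\int_Qp\,\mathbf 1_{\{\rho\ge k\}}\le\mathbb E\int_Qp\,b\le Ck^{1-\eta}.
$$
Dividing by $k$ proves (16). ∎

### 3.3 Proof of (17)

We measure the oscillation of $b$ by the entropy it loses under the heat flow:
$$
H_\tau=\int b\log b-\int z\log z,\qquad z=S_\tau b\in[1/k,k].
$$

**Step 1. Properties of $H_\tau$.** By Jensen's inequality, $H_\tau$ is nondecreasing in $\tau$. Moreover,
$$
\frac{\|b-S_{2\tau}b\|_1^2}{4(M+2)}\le H_\tau\le(1+\log k)\,\|b-S_\tau b\|_1. \tag{22}
$$
The upper bound is the mean value theorem.

The lower bound is Pinsker's inequality, which we prove for completeness. Consider $b_1=b(x)$ and $b_2=z(x-y)$ under the measure $\Gamma_\tau(y)\,dy\,dx$. Both have integral $\|b\|_1$. Since $\log s\ge2(1-s^{-1/2})$,
$$
H_\tau=\iint\Big(b_1\log\frac{b_1}{b_2}-b_1+b_2\Big)\ge\iint(\sqrt{b_1}-\sqrt{b_2})^2 .
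$$
By Cauchy–Schwarz, $\|b-S_{2\tau}b\|_1\le\iint|b_1-b_2|\le(4\|b\|_1H_\tau)^{1/2}$.

**Step 2. The time derivative.** Write $S=S_\tau$ and $Z=S(bv)-z\,Sv$. By (18),
$$
\frac d{dt}\int b\log b=-\langle b,\operatorname{div}v\rangle+\langle h,1+\log b\rangle .
$$
Also $\partial_tz+\operatorname{div}(z\,Sv+Z)=Sh$, so
$$
\frac d{dt}\int z\log z=-\langle S^2b,\operatorname{div}v\rangle+\langle h,1+S\log z\rangle+\langle\nabla z/z,Z\rangle .
$$
Subtract, and use $\mu\operatorname{div}v=p-F$:
$$
\frac{dH_\tau}{dt}=\frac1\mu\langle F,b-S^2b\rangle-\frac1\mu\langle p,b-S^2b\rangle+\langle h,\log b-S\log z\rangle-\langle\nabla z/z,Z\rangle. \tag{23}
$$
Lemma 5 controls the first term. The next two steps handle the other three.

**Step 3. The pressure absorbs the truncation error.** By symmetry of the kernel,
$$
\langle p,b-S^2b\rangle=\frac12\iint\Gamma_{2\tau}(y)\,\big(p(x)-p(x-y)\big)\big(b(x)-b(x-y)\big)\,dy\,dx .
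$$
The integrand is nonnegative, because $p$ and $b$ are nondecreasing functions of $\rho$.

Suppose that $\rho(x)\ge k$ and $b(x-y)<k$. Then $\rho(x-y)\le b(x-y)$, so
$$
p(x)-p(x-y)\ge ak^{\gamma-1}(k-b(x-y)).
$$
Keeping only the points $x$ with $\rho(x)\ge k$, we get
$$
\langle p,b-S^2b\rangle\ge\frac a2k^{\gamma-1}A,\qquad A:=\int_{\{\rho\ge k\}}S^2\big[(k-b)^2\big]\,dx. \tag{24}
$$

Now consider the term with $h$ in (23). The set $\{\rho\le1/k\}$ contributes at most $2k^{-1}\log k\,\|\operatorname{div}v\|_1$.

On $\{\rho\ge k\}$ the integrand is $k\operatorname{div}v\cdot S\log(k/z)$. The function $z\mapsto\log(k/z)$ is convex on $[1/k,k]$, so it lies below its chord:
$$
k\log(k/z)\le\frac{2k\log k}{k-1/k}\,(k-z)\le3(\log k)(k-z).
$$
Since $S(k-z)=S^2(k-b)$, the Cauchy–Schwarz and Jensen inequalities bound the contribution of this set by
$$
3\log k\,\|\operatorname{div}v\|_2\,A^{1/2}\le\frac a{2\mu}k^{\gamma-1}A+Ck^{1-\gamma}(\log k)^2\|\nabla v\|_2^2 .
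$$
Using (24) and $\gamma-1>1/2$, we conclude that
$$
-\frac1\mu\langle p,b-S^2b\rangle+\langle h,\log b-S\log z\rangle\le Ck^{-1/4}(1+\|\nabla v\|_2^2). \tag{25}
$$

**Step 4. The transport error is small at some scale.** Expanding the product shows that
$$
Z(x)=\int\Gamma_\tau(y)\,\big(b(x-y)-z(x)\big)\big(v(x-y)-v(x)\big)\,dy .
$$
So $\|Z\|_2\le Ck\sqrt\tau\|\nabla v\|_2$ by (15). Since $z\ge1/k$, (12) gives
$$
\mathbb E\int_0^T|\langle\nabla z/z,Z\rangle|\le Ck^2\sqrt{\tau\Psi(\tau)},\qquad\Psi(\tau):=\mathbb E\int_0^T\|\nabla S_\tau b\|_2^2\,dt. \tag{26}
$$
The energy identity for the heat equation gives $\int_0^\infty\Psi(\tau)\,d\tau\le Tk^2/2$.

Let $0<\varepsilon\le1/2$. Since $\int_{\varepsilon^2}^\varepsilon d\tau/\tau=|\log\varepsilon|$, there is a deterministic $\tau\in[\varepsilon^2,\varepsilon]$ with
$$
\tau\Psi(\tau)\le Tk^2/|\log\varepsilon|. \tag{27}
$$
This $\tau$ may depend on $N$ and $k$. That does no harm, because $H_{\varepsilon^2}\le H_\tau$.

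**Step 5. Conclusion.** Put
$$
\delta(\varepsilon)=\sup_{\tau'\le\varepsilon}\ \mathbb E\int\Gamma_{\tau'}(y)\|\rho_0(\cdot-y)-\rho_0\|_1\,dy .
$$
By dominated convergence, $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. Truncation is $1$-Lipschitz, and $J$ is an $L^1$ contraction that commutes with translations. So (22) gives $\mathbb EH_\tau(0)\le k\,\delta(\varepsilon)$.

Integrate (23) at the scale $\tau$ of Step 4 and take expectations. Lemma 5, applied at $2\tau$, and (25)–(27) give
$$
\mathbb EH_{\varepsilon^2}(t)\le\mathbb EH_\tau(t)\le k\,\delta(\varepsilon)+C\big(k\varepsilon^\theta+k^{-1/4}+k^3|\log\varepsilon|^{-1/2}\big).
$$
Moreover,
$$
\mathbb E\|\rho-b\|_1\le k^{-1}+k^{1-\gamma}\mathbb E\|\rho\|_\gamma^\gamma\le Ck^{-1/2}.
$$
Combine these with (22) and $\varepsilon^\theta\le C|\log\varepsilon|^{-1/2}$. For every $k\ge2$,
$$
\sup_N\sup_{t\le T}\mathbb E\|\rho(t)-S_{2\varepsilon^2}\rho(t)\|_1\le C\Big(k^{-1/4}+k\,\delta(\varepsilon)+k^3|\log\varepsilon|^{-1/2}\Big)^{1/2}.
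$$
Let $\varepsilon\to0$ and then $k\to\infty$. This proves (17). ∎

## 4. The limit: proof of Theorem 1

We may assume that $\bar\rho_0>0$ almost surely. Indeed, zero mass means $(\rho_0,q_0)=(0,0)$, and $(\rho,q,u)=0$ is a solution because $G(x,0,0)=0$. If $\pi=\mathbb P(\bar\rho_0>0)$ is zero, we are done. Otherwise, solve the problem for $\Lambda$ conditioned on positive mass. Then multiply the solution by an independent Bernoulli variable of mean $\pi$, adjoined to $\mathcal F_0$.

**Step 1. Tightness.** Put
$$
V_N(t)=\int_0^tv_N,\qquad\mathcal B_N=\mathcal E_N+\int_0^T\|v_N\|_{H^1}^2 .
$$
By (12) and $m_N\ge\bar\rho_0>0$, the sequence $\mathcal B_N$ is bounded in probability. Since $\gamma,\alpha>6/5$,
$$
\|\rho_Nv_N\|_1+\|q_N\otimes v_N\|_1\le C\mathcal E_N\|v_N\|_{H^1}.
$$
So the drifts in (4) and (5) are bounded in probability in $L^2(0,T;H^{-3})$. By (3), (12) and the BDG inequality, the stochastic integral $I_N$ in (5) satisfies
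$$
\mathbb E\|I_N(t)-I_N(t')\|_{H^{-2}}^8\le C|t-t'|^4 .
$$
With Kolmogorov's criterion, it follows that $(\rho_N,J_Nq_N,V_N)$ is bounded in probability in $C^{1/4}([0,T];H^{-3})$. By the Arzelà–Ascoli theorem, $(\rho_N,J_Nq_N,V_N,W,\mathcal B_N)$ is tight in the Polish space
$$
C([0,T];H^{-4})^3\times C([0,T])^{\mathbb N}\times\mathbb R .
$$

Apply (T3), and pull back the $N$th solution, its Wiener process and its filtration by $\phi_N$. These maps preserve measure, so all equations and estimates remain valid. Keeping the same notation, we have almost surely
$$
(\rho_N,J_Nq_N,V_N,W_N)\to(\rho,q,V,W),\qquad\sup_N\mathcal B_N<\infty .
$$

Equip the new space with the usual augmentation of the filtration generated by $(\rho,q,V,W)$. The increments of $W_N$ after time $t$ are independent of $(\rho_N,J_Nq_N,V_N,W_N)|_{[0,t]}$. Independence passes to almost sure limits. So $W$ is a cylindrical Wiener process for this filtration.

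**Step 2. Weak convergence, and proof of (ii) and (v).** In $L^\gamma$, $L^\alpha$ and $L^2(0,T;H^1)$, a bounded sequence that converges in distributions converges weakly. The symbol of $J_N$ tends to $1$ at each frequency. Hence, almost surely,
$$
\begin{gathered}
\rho_N(t)\rightharpoonup\rho(t)\ \text{ in }L^\gamma\quad\text{and}\quad q_N(t)\rightharpoonup q(t)\ \text{ in }L^\alpha\quad\text{for every }t,\\
v_N\rightharpoonup u\quad\text{and}\quad w_N\rightharpoonup u\quad\text{in }L^2(0,T;H^1),\qquad u:=\partial_tV .
\end{gathered} \tag{28}
$$

The paths of $\rho$ and $q$ are bounded in $L^\gamma$ and $L^\alpha$ and continuous in $H^{-4}$. They are therefore weakly continuous and, being adapted, predictable. We choose the predictable version of $u$ given by
$$
u(t)=\lim_{n\to\infty}n\,\big(V(t)-V(t-1/n)\big)
$$
where this limit exists in $H^1$, and $u(t)=0$ elsewhere.

On the original space, $(\rho_N(0),J_Nq_N(0))=(J_N\rho_0+1/N,J_N^2q_0)$ converges to $(\rho_0,q_0)$. So the initial law is $\Lambda$.

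The functionals $E$ and $\int_0^TD$ are convex and lower semicontinuous, hence weakly lower semicontinuous. Therefore (28), (12) and Fatou's lemma give (ii) and (v). The assertion about $G(\rho,q)$ in (iii) then follows from (3).

**Step 3. Strong convergence of the density.** Fix $t$ and $\tau>0$. Almost surely $S_\tau\rho_N(t)\to S_\tau\rho(t)$ in $L^1$, and all these norms are at most $M+1$. Hence
$$
\limsup_N\mathbb E\|\rho_N(t)-\rho(t)\|_1\le\sup_N\mathbb E\|(I-S_\tau)\rho_N(t)\|_1+\mathbb E\|(I-S_\tau)\rho(t)\|_1 .
$$
Letting $\tau\to0$ and using (17), we get
$$
\mathbb E\|\rho_N(t)-\rho(t)\|_1\to0\quad\text{for every }t\in[0,T]. \tag{29}
$$
So $\rho_N\to\rho$ in $L^1(\Omega\times Q)$. By (16), the functions $\rho_N^\gamma$ are uniformly integrable, and Vitali's theorem gives convergence in $L^\gamma(\Omega\times Q)$. Along a subsequence, almost surely,
$$
\rho_N\to\rho\quad\text{in }L^\gamma(Q)\text{ and in }L^2(0,T;L^\gamma). \tag{30}
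$$
The second convergence uses the pathwise bound in $L^\infty(0,T;L^\gamma)$.

**Step 4. Strong convergence of the momentum.** This step is pathwise. By (28) and (30), both $\rho_Nv_N$ and $q_N=\rho_Nw_N$ converge weakly to $\rho u$ in $L^1(Q)$. Thus $q=\rho u$, which completes the proof of (i).

The embedding $L^\alpha\subset H^{-1}$ is compact because $\alpha>6/5$. So (28) and dominated convergence give $q_N\to q$ in $L^2(0,T;H^{-1})$. Pair this with the weak convergence of $v_N$ and $w_N$. For smooth $\varphi$ we obtain
$$
\int_0^t\langle q_N\otimes v_N,\nabla J_N\varphi\rangle\to\int_0^t\langle\rho u\otimes u,\nabla\varphi\rangle, \tag{31}
$$
and also
$$
\int_Q\rho_N|w_N-u|^2=\int_Q\big(q_N\cdot w_N-2q_N\cdot u+\rho_N|u|^2\big)\to0 .
$$
For the last term we used (28), $|u|^2\in L^1(0,T;L^3)$, and dominated convergence in time. Consequently
$$
q_N-q=\sqrt{\rho_N}\,\sqrt{\rho_N}(w_N-u)+(\rho_N-\rho)u\to0\quad\text{in }L^1(Q). \tag{32}
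$$

**Step 5. The stochastic integral.** By (2), $G$ is continuous in $(\rho,q)$ with values in $\ell^2$, and $|G|\le C(1+\rho^\gamma+|q|)$. So (30), (32) and Vitali's theorem give, almost surely,
$$
f_N:=\langle G(\rho_N,q_N),J_N\varphi\rangle\to f:=\langle G(\rho,q),\varphi\rangle\quad\text{in }L^1(0,T;\ell^2).
$$
Since $|f_N|\le C_\varphi\mathcal E_N$, (12) upgrades this to convergence in $\mathcal H=L^2(\Omega\times(0,T);\ell^2)$.

We finish with a standard argument (cf. [8, 13]). Divide $[0,T]$ into $n$ equal intervals. On each interval, let $A_nf$ be the average of $f$ over the preceding interval, with all coordinates beyond the $n$th set to zero. On the first interval let $A_nf=0$. The operators $A_n$ are contractions on $\mathcal H$, preserve adaptedness, and converge strongly to the identity.

For fixed $n$, the integral $\int_0^tA_nf_N\,dW_N$ is a finite sum. It converges almost surely to $\int_0^tA_nf\,dW$. By Itô's isometry, removing $A_n$ changes these two integrals in $L^2(\Omega)$ by at most $\|f_N-A_nf_N\|_{\mathcal H}$ and $\|f-A_nf\|_{\mathcal H}$. The first quantity tends to the second as $N\to\infty$, and the second tends to $0$ as $n\to\infty$. Therefore
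$$
\int_0^tf_N\,dW_N\to\int_0^tf\,dW\quad\text{in probability}. \tag{33}
$$

**Step 6. The equations.** Test (4) with $\psi$ and (5) with $\varphi$. By (28), (30), (31) and (33), every term converges in probability to the corresponding term in (iii).

Since $\rho_N$ is Lipschitz, the pair $(\rho_N,v_N)$ satisfies (iv) by the chain rule. The functions $B(s)$ and $sB'(s)$ are bounded and continuous on $[0,\infty)$. By (30), their compositions with $\rho_N$ converge strongly in $L^2(Q)$. Together with (28), this handles the time integrals in (iv). The terms at times $0$ and $t$ converge by (29). This proves (iv) and completes the proof of Theorem 1. ∎

## 5. The condition in (v) is optimal

**Proposition 6.** *Let $m\in[0,M]$ be a random variable such that $m^{-1}\mathbf 1_{\{m>0\}}$ has an infinite moment; for example, let $m$ be uniform on $(0,M)$. Let $G=0$. Take the spatially constant data $\rho_0=m$ and $q_0=\sqrt m\,e_1$, where $e_1$ is a unit vector.*

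*These data satisfy the hypotheses of Theorem 1. However, no solution satisfying (i)–(iii) has all moments of $\int_0^T\|u\|_{H^1}^2$ finite.*

*Proof.* The initial energy is at most $\frac12+p(M)/(\gamma-1)$, so the hypotheses hold.

Constant test functions in (iii) give $\int\rho\,dx=m$ and $\int\rho u\,dx=\sqrt m\,e_1$ for almost every $t$. Interpolating between $L^1$ and $L^\gamma$,
$$
\sqrt m\le\|\rho\|_{6/5}\|u\|_6\le Cm^\vartheta\|\rho\|_\gamma^{1-\vartheta}\|u\|_{H^1},\qquad\vartheta=\frac{5\gamma-6}{6\gamma-6}>\frac12 .
$$
Squaring and integrating in time gives
$$
m^{-(2\vartheta-1)}\mathbf 1_{\{m>0\}}\le C\sup_t\|\rho\|_\gamma^{2-2\vartheta}\int_0^T\|u\|_{H^1}^2 .
$$
If the last integral had all moments, then by (ii) the right-hand side would too. This contradicts the choice of $m$. ∎
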